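\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Global theory for spatio-temporal canards:\\ canard cycles with infinitely many fast and slow variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct periodic canard orbits in slow-fast systems whose fast and slow variables both lie in Banach spaces, and may both be governed by unbounded operators. We prove that a singular canard cycle persists whenever a topological index, computed from the singular limit alone, is nonzero. The cycle may cross a folded saddle, a folded saddle-node or, along the strong canard, a folded node, and it may contain any finite number of jumps at regular folds. No spectral gap is required of the slow equation. The proof replaces slow manifolds and blow-up by a maximum principle for the velocity of the critical mode. We apply the theory to a van der Pol reaction-diffusion system with a weak spatial heterogeneity. Its canard cycles occupy a parameter interval whose width does not vanish with the time-scale ratio, and we compute their parameter values to leading order. On a subinterval, every sequence of canards with and without head is realised by a solution.
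\end{abstract}

\section{Introduction}

A canard is a solution of a slow-fast system that passes from an attracting to a repelling sheet of the critical manifold, and then follows the latter for a long time. Periodic canards were first found in the van der Pol oscillator \cite{BCDD}. In planar systems they are confined to exponentially narrow parameter intervals, a phenomenon known as the canard explosion \cite{DR,KS}. With two or more slow variables, canards are robust and are organised by folded singularities \cite{Ben,SW,KW,W}. In combination with a global return they produce mixed-mode oscillations \cite{BKW}, cycles through folded saddles \cite{GHW}, and horseshoes \cite{Hai}.

Much less is known in infinite dimensions. Normally hyperbolic manifolds persist for semiflows \cite{BLZ}, and canard-type solutions of a scalar reaction-diffusion equation were obtained from upper and lower solutions in \cite{DPK}. Krupa and Touboul \cite{KT} proved a canard explosion for delay equations with small delay, using a two-dimensional inertial manifold. Spatio-temporal canards were observed in neural fields \cite{ADK} and in reaction-diffusion systems \cite{KV}.

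Avitabile, Desroches, Veltz and Wechselberger \cite{ADVW} gave a general local theory. By a centre-manifold reduction they obtained canard segments in systems with infinitely many fast and finitely many slow variables. They closed with two problems: to construct global canard orbits, and canard cycles in particular, and then to do so when the slow variable is also infinite-dimensional. Related work provides slow manifolds away from singularities, for finitely many \cite{DAB} and for infinitely many \cite{HK} slow variables, and an analysis of a regular fold in Galerkin truncations \cite{Eng}. To our knowledge, canard cycles in infinite dimensions have so far been proved to exist only when the dynamics reduces to a finite-dimensional invariant manifold.

This paper proves an existence theorem that addresses both problems, for systems
\begin{equation}\label{eq:main}
 \eps\dot u=Lu+R(u,v,\mu)=:F(u,v,\mu),\qquad \dot v=Bv+G(u,v,\mu),
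\end{equation}
where $L$ and $B$ generate analytic semigroups and $\mu\in\R^\ell$. Two standard tools fail when $B$ is unbounded. On the fast time scale the spectrum of $\eps B$ leaves no gap between centre and stable directions, so the reduction of \cite{ADVW} is unavailable. Also, desingularisation reverses time on the repelling sheet, which turns the reduced problem there into a backward parabolic equation. We proceed as follows.
\begin{enumerate}
\item We differentiate \eqref{eq:main} in time and study the component $p$ of $\dot u$ along the critical eigenvector. A solution is regarded as following the canard while $p$ stays in a fixed band.
\item We show that solutions can only leave the band transversally, even where normal hyperbolicity is lost. The side and time of exit therefore depend continuously on the initial data (Theorem~\ref{thm:passage}).
\item We show that an exit from the band triggers a fast jump, and we track the solution through the remaining slow and fast segments.
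\item We close the orbit by a degree argument, and obtain connected families of canard cycles (Theorem~\ref{thm:main}, the main result).
\end{enumerate}
Step 2 is an instance of Wa\.zewski's shooting principle. Degree theory was applied to canards of ODEs by Pokrovskii, Pokrovskiy and Zhezherun \cite{PPZ}.

Section~\ref{sec:model} presents a model problem and what the theory yields for it. Section~\ref{sec:setup} contains the hypotheses, and Section~\ref{sec:prep} treats stable sheets and jumps. Steps 1--2 are carried out in Section~\ref{sec:passage} and steps 3--4 in Section~\ref{sec:cycles}. We return to the model in Section~\ref{sec:app} and conclude in Section~\ref{sec:concl}.

\section{A model problem}\label{sec:model}

Let $\Omega$ be a smooth bounded domain of dimension at most three. We write $\av{\cdot}$ for the mean over $\Omega$, $\|\phi\|_2^2=\av{\phi^2}$ and $Q\phi=\phi-\av\phi$. Let $\nu_1$ be the first positive Neumann eigenvalue of $-\Delta$. Fix a Neumann eigenfunction $h$ with $-\Delta h=\nu h$, $\nu>0$ and $\|h\|_2=1$. Consider
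\begin{equation}\label{eq:vdp}
 \eps\,\partial_tu=d_1\Delta u+f(u)-v,\qquad
 \partial_tv=d_2\Delta v+(1+\kappa h)u-a,\qquad f(u)=u^2-\tfrac13u^3,
\end{equation}
with Neumann boundary conditions, $d_1\nu_1>1=\max f'$ and $d_2>0$.

For $a=\kappa=\eps=0$, homogeneous solutions move on the curve $v=f(u)$ according to $\dot v=u$. For $0<y<2$, let $\Gamma_-(y)$ be the singular cycle that descends the left branch, crosses the origin, climbs the middle branch to $u=y$, and jumps back to the left. This is a \emph{canard without head}. The \emph{canard with head} $\Gamma_+(y)$ jumps at $u=y$ to the right branch, climbs it to the fold $u=2$, and jumps to the left from there.

If $\kappa=0$, then $\eps\|Qu\|_2^2+\|Qv\|_2^2$ decays exponentially, as in \cite{CHS}. All periodic solutions are then homogeneous, and the canard cycles are those of the planar explosion \cite{KS}. A weak heterogeneity changes this picture. Along $\Gamma_\iota(y)$, $\iota=\pm$, the scalar equation
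\begin{equation}\label{eq:w}
 \dot w=k(u)(v-w),\qquad k(u)=d_2\nu+\frac1{d_1\nu-f'(u)}>0,
\end{equation}
has a unique periodic solution. Let $w_\iota(y)>0$ be its value when the cycle crosses the origin. As $y\to2$, both $w_\pm(y)$ tend to the value $w_{\max}$ belonging to the maximal canard. Put
\[
 m(w)=\frac{w}{d_1\nu}+\Big(\frac12+2d_2\nu\Big)\Big(\frac{w}{d_1\nu}\Big)^2 .
\]

\begin{theorem}[Canard cycles in a heterogeneous medium]\label{thm:model}
Each statement below holds for all sufficiently small $\kappa\ne0$ and all $0<\eps<\eps_0(\kappa)$.
\begin{enumerate}
\item[(i)] Fix $\iota=\pm$, a compact interval $I\subset(0,2)$ and $\eta>0$. There is a connected set of triples, each consisting of $y\in I$, $a\in\R$ and a periodic solution of \eqref{eq:vdp}, on which $y$ takes every value in $I$. Each orbit is within Hausdorff distance $\eta$ of $\Gamma_\iota(y)$ in $C(\bar\Omega)^2$, and
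\[ |a/\kappa^2-m(w_\iota(y))|<\eta. \]
\item[(ii)] Fix a compact interval $J\subset(0,m(w_{\max}))$. Then \eqref{eq:vdp} has a canard cycle for every $a\in\kappa^2J$.
\item[(iii)] Fix a compact interval $J\subset(m(w_0),m(w_{\max}))$, where $w_0\in(0,w_{\max})$ is a constant depending only on $d_1,d_2,\nu$. For every $a\in\kappa^2J$ and every sequence of signs $\iota_1,\iota_2,\dots$, there is a solution of \eqref{eq:vdp} whose $j$th oscillation is a canard of type $\iota_j$.
\end{enumerate}
\end{theorem}

Thus the width of the canard window is of order at least $\kappa^2$, however small $\eps$ is.

\section{General setup for infinite-dimensional problems}\label{sec:setup}

\subsection{Notation}
The variables $u$ and $v$ lie in real Banach spaces $X$ and $Y$. For a fixed $\beta\in(0,1)$, we denote by $X_\beta=D_L(\beta,\infty)$ and $Y_\beta=D_B(\beta,\infty)$ the real interpolation spaces, and by $\|\cdot\|_\beta$ their norms. The symbol $D$ without subscript is the derivative with respect to $(u,v)$. Along a solution we write $U=\dot u$ and $V=\dot v$.

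\subsection{Systems of $\infty$-slow, $\infty$-fast differential equations}

\begin{hypothesis}[Vector field]\label{hyp:field}\leavevmode
\begin{enumerate}
\item[(i)] $L$ and $B$ generate analytic $C_0$-semigroups on $X$ and $Y$, with $\|e^{tL}\|,\|e^{tB}\|\le e^{-\gamma t}$ for some $\gamma>0$.
\item[(ii)] $R$ and $G$ are $C^4$ maps from $X\times Y\times\R^\ell$ to $X$ and $Y$, respectively.
\item[(iii)] $G$ is a $C^2$ map from $X_\beta\times Y_\beta\times\R^\ell$ to $Y_\beta$.
\end{enumerate}
In (ii) and (iii), the maps and their derivatives are bounded on bounded sets.
\end{hypothesis}

\begin{hypothesis}[Compactness]\label{hyp:compact}
For each $t>0$, the maps $e^{tL}R$ and $e^{tB}G$ send bounded subsets of $X_\beta\times Y\times\R^\ell$ to relatively compact subsets of $X$ and $Y$.
\end{hypothesis}

\begin{remark}
The decay in (i) can be arranged by moving multiples of the identity into $R$ and $G$ and passing to equivalent norms. Both hypotheses hold for reaction-diffusion systems with positive diagonal diffusion, smooth kinetics and Neumann conditions, posed on continuous functions. For $\beta<1/2$ the interpolation spaces are then the H\"older spaces $C^{2\beta}$ \cite[\S3.1]{Lun}. Condition (iii) is automatic when $B$ is bounded. The hypotheses therefore also cover the neural field model of \cite{ADVW} with a smooth firing rate, and the FitzHugh--Nagumo system with a damped, non-diffusing recovery variable.
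\end{remark}

We shall use the estimates \cite[\S2.2]{Lun}
\begin{equation}\label{eq:smooth}
 \|e^{tB}\|_{Y\to Y_\beta}\le Ct^{-\beta}e^{-\gamma t/2},\qquad \|Be^{tB}\|_{Y_\beta\to Y}\le Ct^{\beta-1},
\end{equation}
and their analogues for $L$. Put $A=L+D_uR$. For $\eps>0$, solutions are $C^2$ in $t>0$, their derivatives depend continuously on the data, and \cite[\S3.4]{Hen}
\begin{equation}\label{eq:lin}
 \eps\dot U=AU+D_vR\,V,\qquad \dot V=BV+DG\,(U,V).
\end{equation}

\subsection{Singular orbits}
An \emph{equilibrium} is a zero of $F$. A point $(u,v,\mu)$ is \emph{stable} if the spectrum of $A$ lies in the open left half-plane. It is \emph{simple} if $A$ has an algebraically simple real eigenvalue $\lambda$, and the rest of the spectrum has real part less than $\min(\lambda,0)$. At a simple point we choose right and left eigenvectors with $\zeta^*\zeta=1$, and set
\[
 P=\zeta\zeta^*,\qquad \tilde A=A-(\lambda+1)P,\qquad K=-\tilde A^{-1}(I-P)D_vR .
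\]
The operator $\tilde A$ is stable. These objects depend smoothly on the point, with $\zeta$ and $K$ taking values in $D(L)$. Along a solution we define the scalars
\[ p=\zeta^*U,\qquad W=\zeta^*D_vR\,V . \]

A \emph{reduced solution} is a continuous curve of equilibria on which $v$ is a mild solution of the slow equation. Near a hyperbolic equilibrium, the implicit function theorem gives $u$ as a function of $(v,\mu)$, and the reduced problem is an ordinary semilinear parabolic equation. There $AU+D_vR\,V=0$, which at simple points reads
\begin{equation}\label{eq:red}
 U=p\zeta+KV,\qquad \lambda p+W=0 .
\end{equation}

\begin{hypothesis}[Primary canard]\label{hyp:canard}
For $\mu=\mu_*$ there is a reduced solution $\Gamma_*=(u_*,v_*)$ on $[0,t_f]$, with $u_*\in C^1((0,t_f],X)$, and a time $t_c\in(0,t_f)$ such that:
\begin{enumerate}
\item[(i)] $\Gamma_*(t)$ is stable for $t<t_c$ and simple for $t\ge t_c$, with $\lambda=0$ at $t_c$ and $\lambda>0$ for $t>t_c$;
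\item[(ii)] the numbers $\alpha=\dot\lambda$ and $b=\zeta^*D_vR\,D_uG\,\zeta$, evaluated at $t_c$, satisfy
\[ \alpha>0,\qquad 2\alpha+b>0 . \]
\end{enumerate}
\end{hypothesis}

\begin{remark}
In the normal form $\eps\dot x=x^2-y$, $\dot y=z-bx$, $\dot z=c$, the desingularised flow has the eigenvalue $\alpha$ along the canard, and its other eigenvalue is $-(\alpha+b)$. Condition (ii) says that the first is the larger. It selects the true canard of a folded saddle and the strong canard of a folded node or folded saddle-node.
\end{remark}

A \emph{regular fold} is a simple equilibrium with $\lambda=0$ and $v\in D(B)$ at which, for a suitable sign of $\zeta$,
\[ q:=\zeta^*D_u^2R(\zeta,\zeta)>0,\qquad W=\zeta^*D_vR\,(Bv+G)>0 . \]
A \emph{jump} is an orbit of the layer problem $u'=F(u,v,\mu)$, with $(v,\mu)$ fixed, that emanates from an equilibrium. A regular fold emits exactly one jump, in the direction $\zeta$. A simple equilibrium with $\lambda>0$ emits two, in the directions $\pm\zeta$.

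The \emph{singular orbit with jump data} $(\iota,s)$ follows a canard until a time $s$ at which $\lambda>0$, and then jumps in the direction $\iota\zeta$. We call it \emph{regular up to time $T$} if it continues as follows. Each jump converges to a stable equilibrium, where a stable reduced segment starts. There are finitely many such segments. Each but the last ends at a regular fold, from which the next jump starts, and the last contains $T$ in its interior.

\section{Stable sheets and jumps}\label{sec:prep}

In this section and the next we assume Hypothesis~\ref{hyp:field}.

\begin{lemma}[Uniform regularity]\label{lem:reg}
Consider solutions with $0<\eps\le1$, or reduced solutions ($\eps=0$), on an interval $[t_0,t_1]$. Suppose that the solutions, $\mu$ and $t_1-t_0$ are bounded by $M$. The following hold on $[t_0+\eta,t_1]$, with constants depending only on $M$ and $\eta>0$.
\begin{enumerate}
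\item[(i)] $\|u\|_\beta+\|v\|_\beta+\|Bv\|+\|V\|+\eps\|U\|\le C$, and $Bv$ is uniformly H\"older continuous.
\item[(ii)] Suppose also that $\|U\|\le M$ and, if $\eps=0$, that the solution is hyperbolic except at one time at most. Then $\|V\|_\beta+\|BV\|+\|\dot V\|\le C$, and $BV$ is uniformly H\"older continuous.
\item[(iii)] If $v$ converges uniformly along a sequence of such solutions, so does $Bv$. In case (ii), if $V$ converges uniformly, so does $BV$.
\end{enumerate}
\end{lemma}

\begin{proof}
Variation of constants and \eqref{eq:smooth} bound $\|u\|_\beta$ and $\|v\|_\beta$ for $t\ge t_0+\eta/4$. For $\eps=0$ we use $Lu=-R$ instead. Hence $G$ is bounded in $Y_\beta$, and for small $\eta'>0$
\[ Bv(t)=Be^{\eta'B}v(t-\eta')+O(\eta'^{\,\beta}). \]
This bounds $Bv$ and $V$, and gives the first part of (iii). It also gives $\|Bv(t)-Bv(t')\|\le C(|t-t'|/\eta'+\eta'^{\,\beta})$, which is the H\"older bound. In the fast time $t/\eps$, $u$ is a bounded solution of a semilinear parabolic equation with Lipschitz time dependence. Its derivative $\eps U$ is therefore bounded \cite[\S3.5]{Hen}.

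For the remaining claims, repeat the argument for \eqref{eq:lin}, whose forcing terms $DR\,(U,V)$ and $DG\,(U,V)$ are now bounded. When $\eps=0$, $V=Bv+G$ is continuous by (i), so its variation-of-constants formula holds across the exceptional time.
\end{proof}

We recall a standard estimate, proved by freezing coefficients on intervals of length $O(\eps)$ \cite[\S7.4]{Hen}. Let $A(t)-L$ be norm-continuous on a compact interval, with every $A(t)$ stable. For small $\eps$ and every continuous $E(t)$ of sufficiently small norm, the evolution operator of $\eps\dot\xi=(A+E)\xi$ satisfies
\begin{equation}\label{eq:frozen}
 \|T_\eps(t,t')\|\le Ce^{-c(t-t')/\eps},\qquad t\ge t'.
\end{equation}

\begin{lemma}[Stable sheets]\label{lem:stable}
Let $(u,v)$ be a stable reduced solution on $[0,t_1]$ with parameter $\mu$. There is a closed ball $\cU$ centred at $u(0)$ with the following property. If $\eps_n\to0$, $\mu_n\to\mu$, $v_n(0)\to v(0)$ and $u_n(0)\in\cU$, then the solutions are bounded on $[0,t_1]$ and $v_n\to v$ uniformly. Moreover, for each $\eta>0$,
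\[ (u_n,U_n,V_n,BV_n)\to(u,U,V,BV)\quad\text{uniformly on }[\eta,t_1]. \]
If $u_n(0)\to u(0)$, then $u_n\to u$ uniformly on $[0,t_1]$. The same ball serves for all nearby reduced solutions, and $\eps_n=0$ is allowed.
\end{lemma}

\begin{proof}
Choose $\tilde u_n\in C^1([0,t_1],D(L))$ with $\tilde u_n\to u$ and $\eps_n\frac{d}{dt}\tilde u_n\to0$ uniformly. Then $\xi=u_n-\tilde u_n$ satisfies
\[ \eps_n\dot\xi=A(t)\xi+O(\|\xi\|^2+\|v_n-v\|)+o(1). \]
While $\xi$ and $v_n-v$ are small, \eqref{eq:frozen} gives
\[ \|\xi(t)\|\le Ce^{-ct/\eps_n}\|\xi(0)\|+C\sup_{[0,t]}\|v_n-v\|+o(1). \]
Insert this in the variation-of-constants formula for $v_n-v$. Gronwall's inequality gives the convergence of $v_n$ and then of $u_n$. Doing this first on a short interval shows that the radius of $\cU$ is locally uniform.

By Lemma~\ref{lem:reg}, $V_n\to V$ and $\eps_nU_n$ is bounded for $t\ge\eta/2$. Comparing $U_n$ in \eqref{eq:lin} with a smooth approximation of $U=-A^{-1}D_vR\,V$, as above, gives $U_n\to U$. Lemma~\ref{lem:reg}(iii) then gives $BV_n\to BV$. For $\eps_n=0$, use the implicit function theorem in place of \eqref{eq:frozen}.
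\end{proof}

\begin{lemma}[Jumps]\label{lem:jump}
Let $(u_0,v_0,\mu)$ be a simple equilibrium with $v_0\in D(B)$, and put $V_0=Bv_0+G$. Let $\eps_n\to0$ and $\mu_n\to\mu$. Consider solutions that are bounded on $[t_n-\eta,t_n]$ and satisfy $(u_n,v_n,Bv_n)(t_n)\to(u_0,v_0,Bv_0)$. Assume one of the following:
\begin{enumerate}
\item[(i)] the equilibrium is a regular fold;
\item[(ii)] $\lambda>0$ and $U_n(t_n)\to U_0+c_0\zeta$, where $U_0=-A^{-1}D_vR\,V_0$ and $c_0>0$.
\end{enumerate}
Then, within a time $o(1)$ after $t_n$, $u_n$ traverses any given initial arc of the jump in the direction $\zeta$, at distance $o(1)$ from it.
\end{lemma}

\begin{proof}
All coefficients are frozen at the equilibrium. The layer problem has a one-dimensional local centre or unstable manifold $u_0+x\zeta+\Psi(x)$, with $\zeta^*\Psi=0$ and $\Psi=O(x^2)$ \cite[Chapters 5--6]{Hen}. Its half $x>0$ is the jump. Write $u_n=u_0+x\zeta+\Psi(x)+z$ with $\zeta^*z=0$, and work while $|x|$, $\|z\|$ and $t-t_n$ are at most a small fixed $\varrho$.

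By Lemma~\ref{lem:reg}, $v_n$ is uniformly Lipschitz, and $V_n-V_0$ is small if $\varrho$ is. Invariance of the manifold gives
\begin{equation}\label{eq:z}
 \eps_n\dot z=Az+O(\varrho\|z\|+\|v_n-v_0\|+|\mu_n-\mu|).
\end{equation}
Since $A$ is stable on $\ker\zeta^*$, it follows that $\|z\|\le C(t-t_n)+o(1)$. It suffices to show that $x$ reaches $\varrho$ in time $o(1)$, with $x\ge-o(1)$ until then. The rest of the arc is then covered by continuous dependence on bounded fast time intervals.

In case (i),
\[ \eps_n\dot x=\tfrac12qx^2+\zeta^*D_vR\,(v_n-v_0)+O\big(|x|^3+\varrho\|z\|+\varrho\|v_n-v_0\|\big)+o(1). \]
The second term is at least $\frac12W(t-t_n)-o(1)$. Hence $\eps_n\dot x\ge c(x^2+t-t_n)-o(1)$, which proves the claim.

In case (ii), $\xi=U_n-U_0$ solves $\eps_n\dot\xi=A\xi+E_1\xi+E_2$, where $E_1$ and $E_2$ are small if $\varrho$ is. Use a norm on $\ker\zeta^*$ in which $e^{tA}$ contracts exponentially. For small $\varrho$, the cone
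\[ \zeta^*\xi\ge c_0/2,\qquad \|(I-P)\xi\|\le\zeta^*\xi \]
is forward invariant, and in it $\eps_n\zeta^*\dot\xi\ge\frac12\lambda\,\zeta^*\xi$. Therefore $\dot x\ge\frac12c_0e^{\lambda(t-t_n)/2\eps_n}-C$, which proves the claim.
\end{proof}

\section{Passage along a primary canard}\label{sec:passage}

We now also assume Hypothesis~\ref{hyp:canard}, and fix $s_0\in(t_c,t_f)$. For $t\ge t_c-r_0$, with $r_0$ small, we work in a fixed \emph{tube} around $(\Gamma_*(t),\mu_*)$. It is chosen so thin that its points are simple and \eqref{eq:frozen} applies to $\tilde A$. We choose $\zeta,\zeta^*$ smoothly in the tube, with no explicit dependence on $t$ for $|t-t_c|\le r_0$. Let $p_*$ be the function $p$ along $\Gamma_*$, and put $\rho=p_*(t_c)$.

\subsection{The reduced problem at the folded singularity}
We call $Z=(u,v,\mu,V,BV)$ the \emph{state}. By Lemma~\ref{lem:reg}, the state of $\Gamma_*$ is continuous at $t_c$. We denote its value there by $Z_c$. With $U=p\zeta+KV$, define
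\begin{align*}
 \mathsf a(Z,p)&=D\lambda\,(U,V),\\
 \mathsf w(Z,p)&=\big[D(\zeta^*D_vR)(U,V)\big]V+\zeta^*D_vR\,\big(BV+DG\,(U,V)\big),\\
 H(Z,p)&=p\,\mathsf a(Z,p)+\mathsf w(Z,p).
\end{align*}
The functions $\mathsf a$ and $\mathsf w$ are $C^1$ in $Z$ and affine in $p$. They equal $\dot\lambda$ and $\dot W$ along any solution for which $U=p\zeta+KV$.

\begin{lemma}\label{lem:H}
We have $\mathsf a(Z_c,\rho)=\alpha$, $H(Z_c,\rho)=0$ and $\partial_pH(Z_c,\rho)=2\alpha+b$.
\end{lemma}

\begin{proof}
The first identity is the definition of $\alpha$. For the second, divide $\lambda p_*+W=0$ by $t-t_c$ and let $t\to t_c$. For the third, let a prime denote the derivative with respect to $u$ in the direction $\zeta$. Then
\[ \partial_pH=\alpha+\rho\lambda'+(\zeta^*)'D_vR\,V+\zeta^*D_uD_vR(\zeta,V)+b . \]
Differentiate $\zeta^*A=\lambda\zeta^*$, and apply the result to $U=\dot u_*(t_c)$. Since $\lambda=0$ and $AU=-D_vR\,V$, we obtain
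\[ \rho\lambda'+(\zeta^*)'D_vR\,V=\zeta^*D_u^2R(\zeta,U). \]
The eigenvalue perturbation formula gives $\alpha=\zeta^*D_u^2R(\zeta,U)+\zeta^*D_uD_vR(\zeta,V)$, and the claim follows.
\end{proof}

The next lemma continues reduced solutions through the folded singularity in forward time.

\begin{lemma}\label{lem:cont}
For each sufficiently small $\delta>0$, there are $r_1>0$ and a neighbourhood of $Z_c$ with the following property. From every state in this neighbourhood with $F=0$, $V=Bv+G$ and $\lambda=W=0$, there issues a reduced solution on $[0,r_1]$ with $|p-\rho|\le\delta/4$ and with $\lambda>0$ for $t>0$. On every interval $[0,t]\subset[0,r_1]$, it is the only Lipschitz reduced solution from this state with $|p-\rho|\le\delta$ and $\lambda>0$ for positive times.
\end{lemma}

\begin{proof}
\emph{Step 1. A control system.} Given $p\in L^\infty(0,r_1)$ with $\|p-\rho\|_\infty\le\delta$, solve
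\begin{equation}\label{eq:control}
 \dot u=p\zeta+KV,\qquad \dot v=V,\qquad \dot V=BV+DG\,(p\zeta+KV,V)
\end{equation}
in the mild sense in $X\times Y\times Y$. This is a semilinear problem with a locally Lipschitz nonlinearity.

Here $\dot u$ is bounded in $D(L)$, and $V$ is bounded in $Y_\beta$ by \eqref{eq:smooth}. The last term in \eqref{eq:control} is thus bounded in $Y_\beta$, so $BV(t)=e^{tB}BV(0)+O(t^\beta)$. In particular, $Z(t)$ is as close to $Z_c$ as we wish when $r_1$ and the neighbourhood are small.

The same estimates apply to the difference of the solutions for two controls $p,\tilde p$. By Hypothesis~\ref{hyp:field}(iii), their forcing terms differ by $O(\|p-\tilde p\|_\infty)$ in $Y_\beta$. Hence
\begin{equation}\label{eq:Zlip}
 \|Z(t)-\tilde Z(t)\|\le Ct^\beta\|p-\tilde p\|_\infty .
\end{equation}
Along \eqref{eq:control}, $V=Bv+G$ persists and $\frac{d}{dt}F=(\lambda p+W)\zeta$. In view of \eqref{eq:red}, the reduced solutions in question are exactly the solutions of \eqref{eq:control} with $\lambda p+W=0$.

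\emph{Step 2. A contraction.} Let $\mathcal Ag(t)=t^{-1}\int_0^tg$. Since $\lambda(0)=W(0)=0$, we must solve
\[ N[p]:=\frac{\lambda p+W}{t}=p\,\mathcal A\,\mathsf a(Z,p)+\mathcal A\,\mathsf w(Z,p)=0 . \]
Let $o(1)$ denote a quantity that is small when $r_1$ and the neighbourhood are. By Lemma~\ref{lem:H} and \eqref{eq:Zlip}, $N[\rho]=o(1)$ and
\[ \|N[p]-N[\tilde p]-\mathcal L(p-\tilde p)\|_\infty\le(C\delta+o(1))\|p-\tilde p\|_\infty,\qquad \mathcal L=\alpha+(\alpha+b)\mathcal A . \]
Put $j=(\alpha+b)/\alpha$. Hypothesis~\ref{hyp:canard}(ii) says that $j>-1$. The equation $\mathcal L\phi=g$ is a first-order equation for $\int_0^t\phi$, and its only solution of order $O(t)$ is
\[ \int_0^t\phi=\alpha^{-1}t^{-j}\int_0^t t'^{\,j}g(t')\,dt' . \]
It follows that $\mathcal L$ is invertible on $L^\infty$, with a bound independent of the interval. For small $\delta$, and then small $r_1$ and a small neighbourhood, $p\mapsto p-\mathcal L^{-1}N[p]$ has Lipschitz constant at most $1/2$ and moves $\rho$ by at most $\delta/8$. Its unique fixed point is the required solution, and along it $\dot\lambda=\mathsf a>0$.
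\end{proof}

\subsection{The band}
We fix $\delta$ so small that Lemma~\ref{lem:cont} applies, that $|\mathsf a(Z_c,p)-\alpha|\le\alpha/4$ for $|p-\rho|\le\delta$, and that
\begin{equation}\label{eq:Hsign}
 \pm H(Z_c,p)>0\qquad\text{for }\ \delta/2\le\pm(p-\rho)\le\delta .
\end{equation}
This is possible by Lemma~\ref{lem:H}. For small $r<\min(r_0,r_1/2,s_0-t_c)$, put $t_-=t_c-r$, and call $[t_-,t_c+r]$ the \emph{window}. Choose a smooth function $\hat p$ on $[t_-,t_f]$ that equals $\rho$ on the window and satisfies $|\hat p-p_*|\le\delta/8$. The \emph{band} is the set $|p-\hat p|\le\delta$.

We take initial data $u_0\in\cU$ and $(v_0,\mu)\in\cN$. Here $\cU$ is a ball given by Lemma~\ref{lem:stable} for $\Gamma_*$, and $\cN$ is an open neighbourhood of $(v_*(0),\mu_*)$. They are so small that $\cU$ contains exactly one equilibrium for each $(v_0,\mu)\in\cN$. For $\eps>0$, let $\tau$ be the first time after $t_-$ at which $|p-\hat p|=\delta$, with $\tau=t_f$ if there is none. Define the \emph{exit coordinate}
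\[ \theta_\eps(u_0,v_0,\mu)=\frac{p(\tau)-\hat p(\tau)}{\delta}\,(1+t_f-\tau). \]
An exit through the edge $\iota$ at time $s<t_f$ corresponds to the value $\theta^\iota(s):=\iota(1+t_f-s)$.

\begin{theorem}[Passage along a canard]\label{thm:passage}
One can choose $r$, $\cN$ and $\eps_0>0$ so that the following hold.
\begin{enumerate}
\item[(i)] $\cN$ is the disjoint union of two open sets $\cN_\pm$ and a set $\cC$. The reduced solution starting in $\cN_\pm$ leaves the band through the edge $\pm$ while $\lambda<0$. The reduced solution starting in $\cC$ extends uniquely to a canard on $[0,t_f]$ that stays in the band and crosses $\lambda=0$ once. This canard depends continuously on its data.
\item[(ii)] For $0<\eps\le\eps_0$, $\theta_\eps$ is well defined and continuous on $\cU\times\cN$.
\end{enumerate}
Moreover, let $\eps_n\to0$, $u_n(0)\in\cU$ and $(v_n(0),\mu_n)\to(v_0,\mu)\in\cN$, with exit times $\tau_n$ and exit coordinates $\theta_n$.
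\begin{enumerate}
\item[(iii)] If $(v_0,\mu)\in\cN_\pm$, then $\pm\theta_n>1+t_f-s_0$ for large $n$.
\item[(iv)] If $\theta_n\to\theta^\iota(s)$ with $s\in(s_0,t_f)$, then $(v_0,\mu)\in\cC$ and $\tau_n\to s$. The solutions converge to the canard uniformly on $[\eta,\tau_n]$ for each $\eta>0$. They then follow its jump in the direction $\iota\zeta$, in the sense of Lemma~\ref{lem:jump}.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1. Estimates in the band.} In Steps 1 and 2, constants are independent of $r$. The symbol $o(1)$ denotes a quantity that is arbitrarily small if first $r$, and then $\cN$ and $\eps_0$, are small.

By Lemma~\ref{lem:stable}, on $[t_c/2,t_-]$ the pair $(Z,U)$ is as close as we wish to that of $\Gamma_*$. In particular $|p(t_-)-\rho|\le\delta/4$. After $t_-$, follow the solution while it remains in the tube and the band. The equation
\[ \eps\dot U=\tilde AU+(\lambda+1)p\zeta+D_vR\,V, \]
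together with \eqref{eq:frozen} and Lemma~\ref{lem:reg}(i), gives $\|U\|\le C$. For $\eps=0$ this follows from \eqref{eq:red}. By Lemma~\ref{lem:reg}(ii), $Z$ is uniformly H\"older and $V$ is uniformly Lipschitz. Hence $Z=Z_c+o(1)$ on the window.

Next, $\xi=U-p\zeta-KV=(I-P)U-KV$ satisfies $\eps\dot\xi=\tilde A\xi+O(\eps)$. Therefore
\begin{equation}\label{eq:slave}
 \|U-p\zeta-KV\|\le C\|\xi(t_-)\|+C\eps .
\end{equation}
The right side is $o(1)$, since $\xi=0$ on reduced solutions. On the window we thus have
\begin{equation}\label{eq:window}
 \lambda=o(1),\qquad \dot\lambda=\mathsf a(Z_c,p)+o(1),\qquad \dot\lambda p+\dot W=H(Z_c,p)+o(1).
\end{equation}
Finally, put $S=\lambda p+W$. Applying $\zeta^*$ to \eqref{eq:lin} gives, throughout the band,
\begin{equation}\label{eq:p}
 \eps\dot p=S+\eps e,\qquad e=\Big(\frac{d}{dt}\zeta^*\Big)U,\qquad |e|\le C_0 .
\end{equation}

\emph{Step 2. Exits in the window are transversal.} By \eqref{eq:window},
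\begin{equation}\label{eq:S}
 \dot S=H(Z_c,p)+\lambda\dot p+o(1).
\end{equation}
Let $\eps>0$, and suppose that $p(\tau)=\rho+\delta$ with $\tau$ in the window. The lower edge is treated in the same way. Let $t_1<\tau$ be the last time at which $p=\rho+\delta/2$. At some $t_2\in(t_1,\tau)$ we have $\dot p\ge\delta/(4r)$, which exceeds $2C_0+1$ for small $r$. By \eqref{eq:p}, $S(t_2)>(C_0+1)\eps$.

At any time in $[t_2,\tau]$ at which $S=(C_0+1)\eps$, \eqref{eq:p} gives $|\dot p|\le2C_0+1$. Then $\lambda\dot p=o(1)$, so $\dot S>0$ by \eqref{eq:S} and \eqref{eq:Hsign}. Thus $S$ cannot fall to this level, and $\dot p(\tau)\ge1$.

For a reduced solution with $\lambda<0$ we have $S\equiv0$. Then \eqref{eq:S} gives $|\lambda|\dot p=H(Z_c,p)+o(1)$, and exits are again transversal. We now fix $r$.

\emph{Step 3. The reduced solutions.} We have $\lambda(t_-)=-\alpha r(1+o(1))$, and $\dot\lambda\ge0.7\alpha$ in the band. So before the time $t_c+r/2$, the stable reduced solution either reaches an edge of the band with $\lambda<0$, or reaches $\lambda=0$ without having done so.

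The first case defines $\cN_\pm$. These sets are open and (iii) holds, by Step 2 and Lemma~\ref{lem:stable} applied slightly beyond the exit time. The second case defines $\cC$. Here the state converges as $\lambda\uparrow0$, by Step 1, and $W=-\lambda p\to0$. Lemma~\ref{lem:cont} continues the solution to the end of the window. From there it continues uniquely while $\lambda>0$. The data of $\Gamma_*$ belong to $\cC$.

\emph{Step 4. Convergence.} Take a sequence of solutions with $\eps_n\to0$, whose data converge to a point of $\cC$. We allow $\eps_n=0$. Follow them while they remain in the tube and the band. We claim that $(u_n,v_n,V_n)$ converges uniformly to the solution of Step 3, on compact time intervals within its interval of definition.

Freeze $\zeta^*$ and $P$ at $Z_c$. By the implicit function theorem, on the window $u_n$ is a Lipschitz function of $v_n$, $\mu_n$, $(I-P)F$ and the scalar $x_n=\zeta^*u_n$. Here $F=\eps_nU_n\to0$. The $x_n$ are uniformly Lipschitz, so a subsequence converges uniformly. By Gronwall's inequality in the slow equation, $(u_n,v_n)$ then converges uniformly.

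The limit is a Lipschitz reduced solution along which $\lambda$ increases strictly. Its velocity $p$ is the weak limit of $p_n$, so $|p-\rho|\le\delta$. By uniqueness on the stable sheet and Lemma~\ref{lem:cont}, it is the solution of Step 3. Beyond the window this solution is hyperbolic, and $F\to0$, the implicit function theorem and Gronwall's inequality propagate the convergence. Lemma~\ref{lem:reg}(iii) gives the convergence of $V_n$. This proves the claim.

Apply the claim with limit $\Gamma_*$, and shrink $\cN$ and $\eps_0$. While in the band, $(u,v,V)$ is then as close to its value on $\Gamma_*$ as we wish. In particular, no solution reaches the boundary of the tube before leaving the band. After the window, $p=-W/\lambda$ on reduced solutions. So the canards starting in $\cC$ exist up to $t_f$ and satisfy $|p-\hat p|\le\delta/2$ there. This proves (i).

\emph{Step 5. Exits after the window.} For $t\ge t_c+r$, $\lambda$ is bounded below by a positive constant, and \eqref{eq:p} gives
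\[ \eps\frac{d}{dt}(p-\hat p)=\lambda(p-p_*)+(\lambda p_*+W)+O(\eps). \]
The second term vanishes on $\Gamma_*$, so it is as small as we wish by Step 4. On the edge $\pm$ we have $\pm(p-p_*)\ge7\delta/8$. Hence these exits are transversal too. It follows that $\tau$ and $p(\tau)$ depend continuously on the data, which proves (ii).

In the setting of (iv), the limit lies in $\cC$ by (iii). For large $n$ the exit is through the edge $\iota$, and $\tau_n\to s$. Step 4 gives the convergence. The right side of \eqref{eq:slave} tends to zero by Lemma~\ref{lem:stable}. So $U_n(\tau_n)\to U(s)+c_0\iota\zeta$, where $U(s)$ is the velocity of the canard and $c_0\ge\delta/2$. Lemma~\ref{lem:jump}(ii) now applies.
\end{proof}

\section{Canard cycles}\label{sec:cycles}

We now assume Hypotheses~\ref{hyp:field}, \ref{hyp:compact} and \ref{hyp:canard}. Fix $\iota=\pm$ and write $z=(v_0,\mu,s,T)$. If $(v_0,\mu)\in\cC$ and $s\in(s_0,t_f)$, then $z$ determines a singular orbit with jump data $(\iota,s)$.

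\begin{proposition}[Global tracking]\label{prop:track}
Suppose that this orbit is regular up to time $T$.
\begin{enumerate}
\item[(i)] The same holds for all nearby $z$ with $(v_0,\mu)\in\cC$. The orbit and its endpoint depend continuously on $z$.
\item[(ii)] In the setting of Theorem~\ref{thm:passage}(iv), let $T_n\to T$. The solutions are bounded on $[0,T_n]$, and $(u_n,v_n)(T_n)\to(u,v)(T)$. If $u_n(0)\to u(0)$, their orbits converge to the singular orbit in Hausdorff distance.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Canards and stable segments depend continuously on their data. Near a regular fold, \eqref{eq:red} gives $\dot\lambda=qp+O(1)$, and hence
\[ \frac{d}{dt}\lambda^2=-2qW+O(|\lambda|). \]
A stable reduced solution near the fold therefore reaches $\lambda=0$ within a time $O(\lambda^2)$, during which $\int|p|=O(|\lambda|)$. It ends at a nearby regular fold.

The jump from a nearby fold or saddle reaches the section $x=\varrho$ of Lemma~\ref{lem:jump}, since local centre and unstable manifolds have locally uniform size. By \eqref{eq:z}, applied to the layer problem, it does so near the original jump. It then enters the basin of the nearby stable equilibrium.

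(ii) Theorem~\ref{thm:passage}(iv) covers the canard and the first jump. A bounded fast time brings $u_n$ into an arbitrarily small ball around the end of the jump, and Lemma~\ref{lem:stable} applies from there. If the stable segment ends at a regular fold, a diagonal argument gives times $t_n$, tending to the fold time, at which Lemma~\ref{lem:jump}(i) applies. Repeat this finitely many times.
\end{proof}

\subsection{The index of a singular cycle}
Let $\sigma$ be any continuous function on $\cN$ that is positive on $\cN_+$, negative on $\cN_-$ and zero on $\cC$. A difference of two distance functions will do. For a regular singular orbit put $\Pi(z)=v(T)$. Singular canard cycles are described by
\begin{equation}\label{eq:sing}
 v_0=\Pi(z),\qquad \sigma(v_0,\mu)=0,\qquad \Lambda(\vartheta,z)=0 .
\end{equation}
The last equation consists of $\ell+1$ scalar conditions, which may depend on a continuation parameter $\vartheta\in[0,1]$. Typically, one condition fixes the phase. The others fix either $\mu$, or the jump time $s$ and all but one component of $\mu$.

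\begin{hypothesis}[Global return]\label{hyp:return}
$\cO$ is a bounded open set whose closure lies in $\cN\times(s_0,t_f)\times(s_0,\infty)$, and $\Lambda\colon[0,1]\times\bar\cO\to\R^{\ell+1}$ is bounded and continuous. The singular orbits of the points of $\bar\cO$ with $\sigma=0$ are regular up to time $T$, are uniformly bounded, and satisfy $u(T)\in\operatorname{int}\cU$. System \eqref{eq:sing} has no solution with $z\in\partial\cO$.
\end{hypothesis}

By Proposition~\ref{prop:track}(i), the conditions on the orbits hold in a small neighbourhood of any compact set of regular singular cycles. We write
\[ v(T)=e^{TB}v_0+\int_0^Te^{(T-t)B}G\,dt . \]
For uniformly bounded solutions with $0\le\eps\le1$ and bounded $T$, these integrals lie in one compact subset of $Y$. Indeed, the intervals $[0,\eta]$ and $[T-\eta,T]$ contribute $O(\eta)$. On the remaining interval $u$ is bounded in $X_\beta$, so $e^{\eta B}G$ lies in a compact set by Hypothesis~\ref{hyp:compact}.

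Using Dugundji's theorem, extend the integral term of $\Pi$ from $\{\sigma=0\}$ to a continuous map on $\bar\cO$ with relatively compact range. Then
\[ \Phi_0(\vartheta,z)=\big(v_0-\Pi(z),\ \sigma(v_0,\mu),\ \Lambda(\vartheta,z)\big) \]
is the identity minus a strict set contraction on $Y\times\R^{\ell+2}$. This is because $e^{TB}$ is norm-continuous in $T$ and $\|e^{TB}\|\le e^{-\gamma s_0}$. Such maps have a degree with the usual Leray--Schauder properties \cite{Nus}, \cite[\S9]{Dei}. We define the \emph{index} to be $\deg(\Phi_0(\vartheta,\cdot),\cO,0)$.

By homotopy invariance, the index does not depend on $\vartheta$, on the choice of $\sigma$, or on the extension of $\Pi$. It equals $\pm1$ if $\Phi_0(\vartheta,\cdot)$ has a single zero and is differentiable there with invertible derivative. A nonzero index is thus a weak form of the transversality assumed in the finite-dimensional theory.

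\subsection{Persistence}

\begin{theorem}[Existence of canard cycles]\label{thm:main}
Assume Hypotheses~\ref{hyp:field}, \ref{hyp:compact}, \ref{hyp:canard} and \ref{hyp:return}, and suppose that the index is nonzero. For every sufficiently small $\eps>0$ there is a compact connected set of points $(\vartheta,u_0,z)\in[0,1]\times\cU\times\cO$, on which $\vartheta$ takes every value in $[0,1]$, with the following properties.
\begin{enumerate}
\item[(i)] The solution of \eqref{eq:main} starting at $(u_0,v_0)$ with parameter $\mu$ is $T$-periodic. It leaves the band through the edge $\iota$ at time $s$, and $\Lambda(\vartheta,z)=0$.
\item[(ii)] Every sequence of such points with $\eps\to0$ has a subsequence along which $(\vartheta,z)$ converges to a solution of \eqref{eq:sing}. The periodic orbits converge to the corresponding singular canard cycle in Hausdorff distance.
\end{enumerate}
\end{theorem}

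\begin{proof}
\emph{Step 1. The equation for $\eps>0$.} Multiply $R$ and $G$ by a Lipschitz cut-off with values in $[0,1]$ and bounded support. Let it equal one on a large ball containing a neighbourhood of the singular orbits, and all solutions up to their exit from the band. Solutions starting in $\cU\times\cN$ are now global and uniformly bounded, and $\theta_\eps$ is unchanged. On $[0,1]\times\cU\times\bar\cO$, define
\[ \Phi_\eps=\big(u_0-u(T),\ v_0-v(T),\ \theta_\eps(u_0,v_0,\mu)-\theta^\iota(s),\ \Lambda(\vartheta,z)\big). \]
This map is continuous by Theorem~\ref{thm:passage}(ii). For fixed $\eps$, the compactness argument above also applies to $u(T)-e^{TL/\eps}u_0$. So $\Phi_\eps$ is the identity minus a strict set contraction. The same is true of the homotopy
\begin{equation}\label{eq:hom}
 \chi\,\Phi_\eps+(1-\chi)\big(u_0-u_*(0),\ \Phi_0\big),\qquad 0\le\chi\le1 .
\end{equation}

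\emph{Step 2. No zeros on the boundary.} Consider zeros of \eqref{eq:hom} with $\eps_n\to0$. The second component shows that $(I-e^{T_nB})v_{0,n}$ lies in a fixed compact set. Hence, along a subsequence, $(\chi_n,\vartheta_n,z_n)\to(\chi,\vartheta,z)$. The third component reads
\[ \chi_n\big(\theta_n-\theta^\iota(s_n)\big)+(1-\chi_n)\,\sigma(v_{0,n},\mu_n)=0 . \]
Suppose that $\sigma(v_0,\mu)\ne0$. By Theorem~\ref{thm:passage}(iii), $\theta_n-\theta^\iota(s_n)$ and $\sigma(v_{0,n},\mu_n)$ then have the same strict sign for large $n$, which is impossible. So $\sigma(v_0,\mu)=0$.

If $\chi=0$, boundedness of the solutions gives $v_0=\Pi(z)$ and $u_{0,n}\to u_*(0)$. If $\chi>0$, then $\theta_n\to\theta^\iota(s)$, and Proposition~\ref{prop:track}(ii) applies. It gives $v_0=\Pi(z)$ and
\[ u_{0,n}\to\chi u(T)+(1-\chi)u_*(0)\in\operatorname{int}\cU . \]
In both cases $(\vartheta,z)$ solves \eqref{eq:sing}, so $z\in\cO$. Therefore, for small $\eps$, \eqref{eq:hom} has no zero on the boundary of $\cU\times\cO$.

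\emph{Step 3. Conclusion.} By the homotopy and product properties, the degree of $\Phi_\eps(\vartheta,\cdot)$ equals the index. The Leray--Schauder continuation principle gives a compact connected set of zeros joining $\vartheta=0$ to $\vartheta=1$.

Now apply Step 2 with $\chi=1$. Since $v(T)=v_0$, both $u(T)$ and $u(0)$ are the unique equilibrium in $\cU$. So $u_{0,n}\to u(0)$, and Proposition~\ref{prop:track}(ii) gives (ii). In particular, for small $\eps$ the orbits stay where the cut-off equals one, which gives (i).
\end{proof}

\section{Application to the model problem}\label{sec:app}

We now prove Theorem~\ref{thm:model}.

\subsection{Choice of function spaces and checking the hypotheses}
Take $X=Y=C(\bar\Omega)$, $L=d_1\Delta-1$, $B=d_2\Delta-1$, $\beta=1/4$, $\mu=(a,\kappa)$ and $\mu_*=0$. Hypotheses~\ref{hyp:field} and \ref{hyp:compact} hold, and both semigroups are compact.

Let $\Gamma_*$ be the homogeneous solution with $v=f(u)$ and $\dot u=1/(2-u)$. It starts on the left branch at a level $v_\Sigma<f(\min I)$ and ends on the middle branch beyond $\max I$. Let $s(y)$ be the time at which $u=y$, and take $s_0<s(\min I)$.

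At a homogeneous state, the eigenvalues of $A$ are $\lambda=f'(u)$ and numbers not exceeding $f'(u)-d_1\nu_1<0$. At the origin $\alpha=1$ and $b=-1$, so Hypothesis~\ref{hyp:canard} holds. At $u=2$, with $\zeta=-1$, we have $q=W=2$, so this point is a regular fold. Hence $\Gamma_\iota(y)$ is regular. We denote it by $(u^0,v^0)$ and its period by $T_\iota(y)$.

For $\kappa=0$ and homogeneous data, the reduced solution on the left branch obeys
\[ \dot u=\frac1{2-u}+\frac{a}{|u|(2-u)} . \]
It leaves the band upwards if $a>0$ and downwards if $a<0$. Thus
\begin{equation}\label{eq:sign}
 \operatorname{sign}\sigma=\operatorname{sign}a\qquad\text{for $\kappa=0$ and homogeneous }v_0 .
\end{equation}

\subsection{The inhomogeneous modes}
Multiply $d_1\Delta u+f(u)=v$ by $Qu$ and use $f'\le1$. This gives
\[ \av{Qu\,Qv}\le-(d_1\nu_1-1)\|Qu\|_2^2 . \]
Elliptic regularity then yields $\|Qu\|_\infty\le C\|Qv\|_2$ for bounded $u$. Multiplying the slow equation by $Qv$, we obtain along bounded singular orbits
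\begin{equation}\label{eq:energy}
 \|Qv(t)\|_2\le e^{-d_2\nu_1t}\|Qv_0\|_2+C|\kappa| .
\end{equation}

For $\kappa\ne0$, put $\psi=Qv/\kappa$ and decompose $\psi(0)=(v_\Sigma-w(0))h+\psi^\perp(0)$, with $\psi^\perp(0)$ orthogonal to $h$. Let $w(t)$ solve \eqref{eq:w} along $(u^0,v^0)$ with this initial value. Define $\omega(v_0)=w(t_c)$, which is an affine function of $v_0$.

\begin{lemma}\label{lem:expand}
Let $(v_0,a,\kappa)\in\cC$, with $0\ne\kappa\to0$, $v_0\to v_\Sigma$, and $\psi(0)$ bounded in $L^2$. Then
\begin{equation}\label{eq:a}
 a/\kappa^2=m(\omega(v_0))+O(\|\psi^\perp(0)\|_2)+o(1).
\end{equation}
If the jump data tend to $(\iota,s(y))$, then in $L^2$, uniformly up to the return time,
\begin{equation}\label{eq:psi}
 \psi=(v^0-w)h+\psi^\perp+o(1),
\end{equation}
where $\psi^\perp\perp h$ and $\|\psi^\perp(t)\|_2\le e^{-d_2\nu_1t}\|\psi^\perp(0)\|_2$.
\end{lemma}

\begin{proof}
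By \eqref{eq:energy}, $\psi$ stays bounded and $Qu=O(\kappa)$. Consider the moment at which $\lambda=0$, and normalise $\av\zeta=1$. The equation $d_1\Delta\zeta+f'(u)\zeta=0$ gives $Q\zeta=O(\kappa)$. Taking its mean gives
\[ f'(\av u)+f''(\av u)\av{Qu\,Q\zeta}-\av{(Qu)^2\zeta}=0 . \]
Since $u$ is near zero, $\av u=O(\kappa^2)$. Put $g=(d_1\Delta)^{-1}\psi$ and $\phi=-2(d_1\Delta)^{-1}g$, with inverses taken on functions of mean zero. Then
\[ Qu=\kappa g+o(\kappa),\qquad Q\zeta=\kappa\phi+o(\kappa),\qquad \av u=\kappa^2\big(\tfrac12\av{g^2}-\av{g\phi}\big)+o(\kappa^2). \]
As $A$ is symmetric, the condition $W=0$ reads $\av{\zeta V}=0$. Hence
\begin{equation}\label{eq:M}
 a=d_2\av{v\Delta\zeta}+\av{\zeta u}+\kappa\av{\zeta hu}
 =\kappa^2\Big(\av{hg}+\tfrac12\av{g^2}-\frac{2d_2}{d_1}\av{g\psi}\Big)+o(\kappa^2).
\end{equation}
In particular $a\to0$, so the orbit converges to the homogeneous one.

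Away from the jump times, $Qu/\kappa=(d_1\Delta+f'(u^0))^{-1}\psi+o(1)$. By dominated convergence and Gronwall's inequality, $\psi$ differs by $o(1)$ from the solution of
\[ \dot\psi=d_2\Delta\psi+(d_1\Delta+f'(u^0))^{-1}\psi+u^0h \]
with the same initial value. This equation is diagonal in the eigenfunctions of $\Delta$. Since $\dot v^0=u^0$, it gives \eqref{eq:psi}, which up to the fold holds regardless of the jump data. At $t_c$ we have $v^0=0$. For $\psi=-wh$, the bracket in \eqref{eq:M} equals $m(w)$, and \eqref{eq:a} follows.
\end{proof}

\subsection{Computation of the index}
Let $\cO$ be the set where
\[ \|v_0-v_\Sigma\|,\ |a|,\ |\kappa|<\varrho,\qquad s=s(y),\qquad |T-T_\iota(y)|<\varrho', \]
with $y$ in an open interval slightly larger than $I$. Choose first $\varrho'$ and then $\varrho$ small. By Proposition~\ref{prop:track}(i), the conditions on the orbits in Hypothesis~\ref{hyp:return} hold. Let $y(\vartheta)$ run through $I$, and put
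\[ \Lambda=\big(\av{v_0}-v_\Sigma,\ \kappa-\kappa_0,\ s-s(y(\vartheta))\big). \]

Suppose first that $\kappa_0=0$. Replace $\Pi$ by $\av\Pi+\chi Q\Pi$, with $0\le\chi\le1$. By \eqref{eq:energy}, every zero has $Qv_0=0$. By \eqref{eq:sign}, the only zero is then $\Gamma_\iota(y(\vartheta))$, with $a=0$.

At $\chi=0$, the reduction property of the degree restricts the problem to homogeneous $v_0$. There, on $\{\Lambda=0\}$, $\sigma$ has the sign of $a$. If also $a=0$, then $v_0-\av\Pi$ has the sign of $T-T_\iota(y)$. A linear homotopy therefore leads to the map $(T-T_\iota(y),a,\Lambda)$, whose degree is $\pm1$.

By compactness, no zero appears on $\partial\cO$ for small $\kappa_0$, and the index remains $\pm1$. Theorem~\ref{thm:main} now gives a connected family of periodic orbits.

As $\kappa=\kappa_0\to0$, the solutions of \eqref{eq:sing} converge to the homogeneous cycles, uniformly in $\vartheta$. Periodicity and \eqref{eq:energy} bound $\psi(0)$. Periodicity and \eqref{eq:psi} then give $\psi^\perp(0)\to0$ and $\omega(v_0)-w_\iota(y)\to0$. With \eqref{eq:a} and Theorem~\ref{thm:main}(ii), this proves Theorem~\ref{thm:model}(i).

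The periodic solution of \eqref{eq:w} lies strictly between the extreme values of $v^0$. Hence $w_-(y)\to0$ as $y\to0$, while $w_-(y)\to w_{\max}$ as $y\to2$. Choose $I$ so that the values of $m(w_-)$ at its ends lie strictly on either side of $J$. The parameter $a$ is continuous on the connected family in (i), and (ii) follows.

\subsection{Sequences of canards}
We first show that $w_+(y)<w_{\max}$ for $y$ close to $2$. On an ascending branch, \eqref{eq:w} reads
\[ \frac{dw}{dv}=\frac{k(u)}{u}\,(v-w). \]
The periodic solution for the maximal canard satisfies $w<v$ near the top $v=4/3$. The cycle $\Gamma_+(y)$ differs from the maximal canard only in that it climbs from $v=f(y)$ to $4/3$ on the right branch instead of the middle one. At equal $v$, the factor $k(u)/u$ is strictly smaller on the right branch.

By comparison, the solution along $\Gamma_+(y)$ that starts from $w_{\max}$ at the origin returns with a smaller value. The return map is an increasing affine contraction, so its fixed point $w_+(y)$ is less than $w_{\max}$. Let $w_0$ be one such value.

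For $J$ as in (iii), write $a=\kappa^2m(\bar w)$, where $\bar w$ ranges over a compact subset of $(w_0,w_{\max})$. There are compact intervals $I_\pm\subset(0,2)$ such that $w_\pm-\bar w$ is negative at the left end of $I_\pm$ and positive at the right end, for all these $\bar w$. Take $I\supset I_-\cup I_+$. Let $\cK$ be the set of data with
\[ u_0\in\cU,\quad \av{v_0}=v_\Sigma,\quad |\omega(v_0)-\bar w|\le\varrho_1,\quad \|\psi^\perp(0)\|_2\le\varrho_2,\quad \|v_0\|_\beta\le M, \]
and let $\cK_\pm$ be its faces $\omega=\bar w\mp\varrho_1$. The constant $M$ is large, and exceeds the bound of Lemma~\ref{lem:reg}(i) at the return time for solutions near the homogeneous cycles. The admissible $v_0$ form a compact subset of $Y$, which shrinks to $v_\Sigma$ as $\kappa\to0$. We choose $\varrho_1$, $\varrho_2$, $|\kappa|$ and $\eps$ small, in this order.

\emph{Claim 1: on $\cK_\pm$ we have $\pm\theta_\eps>1+t_f-s_0$.} Take $v_0$ on $\cK_+$. Since $m'>0$ on $(0,\infty)$, \eqref{eq:a} shows that $(v_0,a',\kappa)\notin\cC$ for all $a'\in[a,\varrho]$. For $a'=\varrho$ this point lies in $\cN_+$, by \eqref{eq:sign} and openness. By connectedness, $(v_0,a,\kappa)\in\cN_+$. The face $\cK_-$ is treated in the same way. Compactness and Theorem~\ref{thm:passage}(iii) give the claim.

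\emph{Claim 2: suppose that a point of $\cK$ has $\theta_\eps=\theta^\iota(s(y))$ with $y\in I_\iota$. Then its solution performs a canard of type $\iota$ and returns transversally to $\av v=v_\Sigma$. The return point satisfies all the conditions defining $\cK$, except possibly the one on $\omega$. It has $\omega<\bar w-\varrho_1$ if $y$ is the left end of $I_\iota$, and $\omega>\bar w+\varrho_1$ if $y$ is the right end.}

By compactness and Proposition~\ref{prop:track}(ii), it suffices to verify this, with strict inequalities, for the singular orbits that arise as $\eps\to0$. The return is transversal because $\frac{d}{dt}\av v=\av u+\kappa\av{hu}-a<0$ there. These orbits start in $\cC$, so \eqref{eq:a} gives $\omega(v_0)=\bar w+O(\varrho_2)+o(1)$ as $\kappa\to0$. By \eqref{eq:psi}, the return point has $\|\psi^\perp\|_2<\varrho_2$ and
\[ \omega-\bar w=(1-E)\big(w_\iota(y)-\bar w\big)+O(\varrho_2)+o(1),\qquad E=\exp\Big(-\int_0^{T_\iota(y)}k(u^0)\,dt\Big)<1 . \]
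For small $\varrho_1$, this proves the claim.

We finish by stretching along paths, as in \cite{PZ}. Take a path in $\cK$ joining its two faces, and fix $\iota$. By Claim 1 and the continuity of $\theta_\eps$, the path has a subpath on which $\theta_\eps$ runs exactly through $\theta^\iota(s(I_\iota))$, from one end to the other. By Claim 2, the image of this subpath under the return map contains a path in $\cK$ joining the faces.

Start with a straight path along which $\psi^\perp(0)=0$, and repeat this construction with $\iota_1,\iota_2,\dots$ We obtain nested compact subpaths. Any point in their intersection gives the solution required in Theorem~\ref{thm:model}(iii). \qed

\section{Conclusions}\label{sec:concl}

We have shown that singular canard cycles of nonzero index persist in semilinear systems with infinitely many fast variables, and with finitely or infinitely many slow ones. This gives an existence theory for the global orbits sought in \cite{ADVW}. In the model problem, the inhomogeneous modes of the slow field retain a memory of the previous oscillation. This memory widens the canard explosion and allows arbitrary sequences of canards, much as a second slow variable does for ODEs \cite{GHW,Hai}.

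The method gives existence and limiting shape, but neither uniqueness nor stability. We have not treated weak and secondary canards of folded nodes, the transition through the maximal canard, sheets with several unstable directions, or delay equations. The index has been computed here only for \eqref{eq:vdp}. For the neural field cycles observed in \cite{ADK}, Theorem~\ref{thm:main} reduces existence to a question about the singular limit, which we have not settled.

\end{document}
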